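\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand\ZZ{{\mathbb{Z}}}
\newcommand\RR{{\mathbb{R}}}
\newcommand\CC{{\mathbb{C}}}

\begin{document}

\title[Harnack's problem with separated variables]{Harnack's problem
for complete intersections with separated variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give Newton polytopes such that none of their large multiples
carries a maximal real complete intersection, although asymptotically
maximal families exist. The ambient variety is a product of projective
lines, and the equations are $f_i(x,t_i)=0$ for $i=1,\ldots,m$. For
these curves we prove an upper bound on the number of real components
which improves on Harnack's bound when $m\ge 3$ and the degrees in the
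$t_i$ are at least $3$. The bound is attained as soon as three of
these degrees are even. We deduce that a polytope may admit a convex
primitive triangulation while all its nondegenerate real hypersurfaces
miss the Smith-Thom bound by a factor exponential in the dimension.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Harnack and Klein, the real part of a nonsingular
real curve of genus $g$ has at most $g+1$ connected components.
Harnack \cite{Har} showed that plane curves of every degree attain
this bound. In higher dimension its role is played by the Smith-Thom
inequality $b_*(\RR Y)\le b_*(Y)$, where $b_*$ is the sum of the Betti
numbers with $\ZZ_2$ coefficients. A real variety $Y$ is called
{\it maximal} if equality holds. Given a family of real varieties, one
wants to know whether it has a maximal member and, if it has none,
what the true bound is.

Itenberg and Viro announced that maximal complete intersections of all
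multidegrees exist in projective spaces, and published an asymptotic
version of this statement for hypersurfaces \cite{IV}. Bertrand
\cite{Ber} took up the question in toric varieties. He found Newton
polytopes with no maximal hypersurface or complete intersection, and
he proved that the multiples of any polytope carry asymptotically
maximal families. His negative examples are simplices of large volume
with no integer points except their vertices. Like the examples of
\cite{BBS}, they rely on having few monomials, and this obstruction
disappears under dilation. One may therefore hope that large multiples
of given Newton polytopes carry complete intersections which are
exactly maximal.

We show that this fails when the equations are allowed to have
different Newton polytopes. Let $a_1,\ldots,a_m,d_1,\ldots,d_m$ be
positive integers and put $D=d_1\cdots d_m$. Denote by
$x,t_1,\ldots,t_m$ the coordinates on $(\CC P^1)^{m+1}$, and by
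$\Delta_i\subset\RR^{m+1}$ the rectangle $[0,a_i]\times[0,d_i]$ in the
plane of the exponents of $x$ and $t_i$. A {\it complete intersection}
with the Newton polytopes $\Delta_1,\ldots,\Delta_m$ is a curve
\begin{equation}\label{system}
Y=\{f_1(x,t_1)=\cdots=f_m(x,t_m)=0\}\subset(\CC P^1)^{m+1},
\end{equation}
where $f_i$ is a real polynomial with the Newton polytope $\Delta_i$
and the $m$ hypersurfaces meet transversally. Such a curve is
connected, and its genus $g$ satisfies
\begin{equation}\label{genus}
g+1=2-D+D\sum_{i=1}^m a_i\Big(1-\frac1{d_i}\Big).
\end{equation}
Put
\begin{equation}\label{H}
H=D\sum_{i=1}^m\Big(a_i-\frac12\Big)\Big(1-\frac1{d_i}\Big)
=g-1-\frac D2\Big(m-2-\sum_{i=1}^m\frac1{d_i}\Big).
\end{equation}

\begin{theorem}\label{main}
Assume that $m\ge3$ and that $d_i\ge3$ for all $i$.
\begin{enumerate}
\item Every complete intersection $Y$ with the Newton polytopes
$\Delta_1,\ldots,\Delta_m$ satisfies $b_0(\RR Y)\le H\le g-1$. In
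particular, $Y$ is not maximal.
\item If at least three of the numbers $d_i$ are even, some such $Y$
satisfies $b_0(\RR Y)=H$.
\item Whatever the parities, some such $Y$ satisfies
$b_0(\RR Y)\ge H-\frac32D\sum_i 1/d_i$.
\end{enumerate}
\end{theorem}

The assumption on the number of equations is necessary.

\begin{proposition}\label{two}
If $m=2$ and $d_1,d_2\ge3$, there is a maximal complete intersection
with the Newton polytopes $\Delta_1,\Delta_2$.
\end{proposition}

Applying Theorem~\ref{main} and formulae (\ref{genus}) and (\ref{H})
to multiples of the rectangles gives the exact first correction to
Harnack's bound.

\begin{corollary}\label{multiples}
Let $m\ge3$. Denote by $g_\lambda$ the genus of the complete
intersections with the Newton polytopes
$\lambda\cdot\Delta_1,\ldots,\lambda\cdot\Delta_m$, and by $h_\lambda$
their largest number of real components. For every integer
$\lambda\ge3$ none of these curves is maximal. When $\lambda$ tends to
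infinity,
$$g_\lambda\sim(a_1+\cdots+a_m)D\,\lambda^{m+1},\qquad
g_\lambda+1-h_\lambda\sim\frac{m-2}{2}\,D\,\lambda^m.$$
\end{corollary}

Thus asymptotically maximal families exist, but a relative error of
order $1/\lambda$ cannot be avoided. Taking products of $k$ such
systems in disjoint sets of variables gives the same conclusion for
complete intersections of any dimension $k\ge1$.

Our last result is about hypersurfaces. The construction in \cite{Ber}
starts from a convex primitive (that is, regular unimodular)
triangulation, which the negative examples of \cite{Ber} lack. If a
polytope has such a triangulation, it carries a maximal
zero-dimensional complete intersection, by a theorem of Sturmfels
\cite{Stu}. For hypersurfaces the same hypothesis does not guarantee
even a fixed proportion of the Smith-Thom bound.

\begin{theorem}\label{hyp}
For every $k\ge1$ there is a sequence of polytopes $\Pi_d$, $d\ge3$,
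of dimension $7k-1$, each admitting a convex primitive triangulation,
such that
$$\lim_{d\to\infty}\ \max_Z\ \frac{b_*(\RR Z)}{b_*(Z)}
=\Big(\frac34\Big)^k.$$
Here $Z$ runs over the nondegenerate real hypersurfaces with the
Newton polytope $\Pi_d$ in the toric variety $X_{\Pi_d}$.
\end{theorem}

Restrictions on patchworked manifolds of higher codimension are
studied in \cite{BLR} and \cite{Pas}. The bounds above hold for all
real members of the families, however they are constructed. The curves
(\ref{system}) are fiber products, whose complex geometry is classical
(see for instance \cite{Pak}). The construction behind
Theorem~\ref{main}(2) was guided by White's quadrilateral embeddings
of products of bipartite graphs \cite{Whi}.

These results do not settle the main existence problem of the subject.
The line bundles defined by the rectangles are globally generated but
not ample, and the polytopes $\Pi_d$ are not smooth. We decide neither
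the case of ample classes on nonsingular toric varieties, projective
spaces included, nor that of the multiples of a single smooth
polytope.

{\bf Organization of the material.} Section~\ref{prelim} collects
elementary facts on fiber products. The upper bound is proved in
Section~\ref{upper}, for arbitrary real coverings of the line.
Section~\ref{construction} contains the construction which completes
the proofs of Theorem~\ref{main} and Proposition~\ref{two}.
Theorem~\ref{hyp} is proved in Section~\ref{hypersurfaces}.

\section{Preliminaries}\label{prelim}

\subsection{Fiber products}\label{fiber}

For $i=1,\ldots,m$, let $C_i$ be a nonsingular connected projective
real curve of genus $g_i$, and let $\pi_i:C_i\to\CC P^1$ be a real
morphism of degree $d_i\ge1$. We call these coverings
{\it independent} if no point of $\CC P^1$ is a critical value of two
of them. Their fiber product is
$$Y=\{(y_1,\ldots,y_m)\in C_1\times\cdots\times C_m\mid
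\pi_1(y_1)=\cdots=\pi_m(y_m)\}.$$
It has projections $p_i:Y\to C_i$ of degree $D/d_i$ and a projection
$\pi=\pi_i\circ p_i$ of degree $D$.

\begin{lemma}\label{local}
The fiber product $Y$ of independent coverings is nonsingular and
connected, and its genus $g$ satisfies
$$g-1=-D+\sum_{i=1}^m\frac D{d_i}\,(g_i+d_i-1).$$
If $y\in Y$ and $\pi_j$ is unramified at $y_j$ for all $j\ne i$, then
$p_i$ is a local isomorphism at $y$.
\end{lemma}

\begin{proof}
The last assertion follows by inverting the maps $\pi_j$, $j\ne i$,
locally. By independence it applies at every point of $Y$ for at least
one $i$, so $Y$ is nonsingular.

A general fiber of $\pi$ is the product of the fibers of the $\pi_i$.
Standard loops around the critical values of $\pi_i$ act transitively
on the $i$-th factor and trivially on the others. Hence $Y$ is
connected. Finally, $\pi_i$ has total ramification $2(g_i+d_i-1)$, and
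each of its ramification points gives $D/d_i$ ramification points of
$\pi$ of the same order. The Riemann-Hurwitz formula gives the genus.
\end{proof}

\subsection{Complete intersections with separated variables}

Consider the system (\ref{system}). Let $C_i\subset\CC P^1\times\CC P^1$
be the curve of bidegree $(a_i,d_i)$ defined by $f_i$, and let $\pi_i$
be its projection to the $x$-line.

\begin{lemma}\label{transversal}
The hypersurfaces in (\ref{system}) meet transversally if and only if
the curves $C_i$ are nonsingular and the coverings $\pi_i$ are
independent.
\end{lemma}

\begin{proof}
In local coordinates the $i$-th row of the Jacobian matrix has the
entry $\partial f_i/\partial x$ in the column of $x$, the entry
$\partial f_i/\partial t_i$ in the column of $t_i$, and zeros
elsewhere. The rows are dependent if and only if one of them vanishes
or $\partial f_i/\partial t_i=0$ for two values of $i$. Every $\pi_i$
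is surjective, so points of one or two of the curves lying over the
same $x$ can always be completed to a point of $Y$. This proves the
lemma, since a nonsingular curve of bidegree $(a_i,d_i)$ with
$a_i,d_i\ge1$ is connected.
\end{proof}

In this situation $g_i=(a_i-1)(d_i-1)$. Lemma~\ref{local} then gives
(\ref{genus}), and we also have
\begin{equation}\label{H2}
H=\sum_{i=1}^m\frac D{d_i}\Big(g_i+\frac{d_i-1}2\Big).
\end{equation}

\subsection{Turning points}

A nonconstant real morphism of nonsingular projective curves restricts
to a map between their real parts, which are unions of circles. A
{\it turning point} of the morphism is a real point at which this
restriction is not locally injective, that is, has a local extremum.
Every real component contains an even number of turning points. A
component with no turning point is mapped onto a component of the
target by a covering map.

\section{Newton polytopes without maximal complete intersections}\label{upper}

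\begin{theorem}\label{bound}
Let $Y$ be the fiber product of $m\ge2$ independent real coverings
$\pi_i:C_i\to\CC P^1$ of degrees $d_i\ge3$. Then
$$b_0(\RR Y)\le\sum_{i=1}^m\frac D{d_i}\Big(g_i+\frac{d_i-1}2\Big).$$
\end{theorem}

Let $y$ be a turning point of $\pi$. By independence and
Lemma~\ref{local}, there is exactly one index $i$ such that $\pi_i$ is
ramified at $y_i$, and $y_i$ is a turning point of $\pi_i$. We call
$i$ the {\it type} of $y$. The theorem rests on the following parity
statement.

\begin{lemma}\label{parity}
The turning points of $p_i$ are the turning points of $\pi$ of type
different from $i$. Consequently, each component of $\RR Y$ contains
an even number of turning points of each type.
\end{lemma}

\begin{proof}
Let $y\in\RR Y$. If $\pi_i$ is ramified at $y_i$, then $p_i$ is a
local isomorphism at $y$, and $y$ is not a turning point of any type
other than $i$. If $\pi_i$ is unramified at $y_i$, the equality
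$\pi=\pi_i\circ p_i$ shows that $y$ is a turning point of $p_i$ if and
only if it is one of $\pi$, and then its type is not $i$. This proves
the first assertion. On a given component both $\pi$ and $p_i$ have an
even number of turning points, and the difference counts those of type
$i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Let $r_i$ be the number of turning points of $\pi_i$. Let $z_i$ and
$u_i$ be the numbers of components of $\RR C_i$ with no turning point
and with exactly two turning points, respectively. Let $n_0$, $n_2$
and $n_4$ be the numbers of components of $\RR Y$ on which $\pi$ has
no turning point, exactly two, and at least four, respectively.

There are at most $r_iD/d_i$ turning points of type $i$. Hence
\begin{equation}\label{ineq1}
2n_2+4n_4\le\sum_i\frac D{d_i}\,r_i.
\end{equation}

Let $O$ be a component of $\RR Y$ with exactly two turning points. By
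Lemma~\ref{parity} they have the same type $i$, and $p_i$ maps $O$
onto a component $O'$ of $\RR C_i$ by a covering map. The turning
points on $O$ are then the preimages of those on $O'$. The number of
the latter is even, so it equals two. At most $D/d_i$ components of
$\RR Y$ are mapped onto a given $O'$. Hence
\begin{equation}\label{ineq2}
n_2\le\sum_i\frac D{d_i}\,u_i.
\end{equation}

In the same way, a component of $\RR Y$ without turning points covers
a component of $\RR C_i$ without turning points, for every $i$. Thus
$n_0\le z_iD/d_i$ for every $i$. Since $m\ge2$, we get
\begin{equation}\label{ineq3}
n_0\le\frac12\sum_i\frac D{d_i}\,z_i.
\end{equation}

Adding (\ref{ineq1}), (\ref{ineq2}) and (\ref{ineq3}) with the weights
$\frac14$, $\frac12$ and $1$ gives
$$b_0(\RR Y)\le\sum_i\frac D{d_i}\,w_i,\qquad\text{where }
w_i=\frac{r_i}4+\frac{u_i+z_i}2.$$
It remains to show that $w_i\le g_i+(d_i-1)/2$.

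Suppose first that some component of $\RR C_i$ has at least four
turning points. Harnack's inequality gives $u_i+z_i\le g_i$, and the
Riemann-Hurwitz formula gives $r_i\le2(g_i+d_i-1)$. The required
inequality follows. Otherwise $r_i=2u_i$, and
$$w_i\le u_i+z_i\le g_i+1\le g_i+\frac{d_i-1}2,$$
because $d_i\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Lemma~\ref{transversal}, Theorem~\ref{bound} and (\ref{H2}) give
$b_0(\RR Y)\le H$. Since $\sum_i1/d_i\le m/3\le m-2$, formula
(\ref{H}) gives $H\le g-1$.
\end{proof}

\section{Complete intersections attaining the bound}\label{construction}

\subsection{An auxiliary rational function}

\begin{lemma}\label{psi}
Let $d\ge3$ and $0<\delta<1$. For $\epsilon>0$ put
$$E(t)=\sum_{\substack{0\le j\le d\\ j\ \mathrm{even}}}\epsilon^{j^2}t^j,
\qquad
F(t)=\sum_{\substack{0\le j\le d\\ j\ \mathrm{odd}}}\epsilon^{j^2}t^j,
\qquad \psi=\frac EF.$$
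If $\epsilon$ is small enough, then $\psi$ has degree $d$, and its
critical points are simple and of the form $\pm c_1,\ldots,\pm c_{d-1}$
with $0<c_1<\cdots<c_{d-1}$. Moreover, $0<\psi(c_k)<\delta$ for $k$
odd, and $\psi(c_k)>1/\delta$ for $k$ even.
\end{lemma}

\begin{proof}
The function $\psi$ is odd, and it is positive and finite on
$(0,+\infty)$. At $s_k=\epsilon^{-2k}$ the monomial
$\epsilon^{j^2}t^j$ equals $\epsilon^{(j-k)^2-k^2}$, so the term $j=k$
dominates. For small $\epsilon$ and $0\le k\le d$ we thus have
$\psi(s_k)<\delta$ if $k$ is odd, and $\psi(s_k)>1/\delta$ if $k$ is
even.

For $k=1,\ldots,d$ choose $v_k\in(s_{k-1},s_k)$ with $\psi(v_k)=1$.
These $d$ points show that $\psi$ has degree $d$. For
$k=1,\ldots,d-1$ let $c_k$ be a point of $[v_k,v_{k+1}]$ where $\psi$
is smallest if $k$ is odd, and largest if $k$ is even. It is an
interior point, and its value is as required. The $2d-2$ points
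$\pm c_k$ are critical, so they are all the critical points and they
are simple.
\end{proof}

Put $c_0=0$ and $c_d=+\infty$. Then $\psi$ is monotone on each
interval $(c_{k-1},c_k)$, and takes there all the values in
$[\delta,1/\delta]$. It has a simple pole at $0$. At infinity it has a
simple pole if $d$ is even and a simple zero if $d$ is odd.

\subsection{The construction}\label{rule}

For each $i$ choose real polynomials $P_i(x)$ and $Q_i(x)$ of degree
$a_i$. We require that all the roots of these $2m$ polynomials be
real, nonzero and pairwise distinct, and that the roots of each
polynomial be consecutive on $\RR P^1$. The roots thus form $2m$
{\it groups}, which we also denote by $P_i$ and $Q_i$. The cyclic
order of the groups will be chosen later.

Put $\varphi_i=P_i/Q_i$. Choose $\delta>0$ so small that the
following conditions hold.
\begin{itemize}
\item All the critical values of the functions $\varphi_i$ have
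modulus in $(\delta,1/\delta)$.
\item The set of $x\in\RR P^1$ where $|\varphi_i|\le\delta$ or
$|\varphi_i|\ge1/\delta$ consists of one closed interval $I_\xi$
around each root $\xi$ of $P_iQ_i$.
\item The intervals $I_\xi$, taken for all $i$, are pairwise disjoint.
\end{itemize}
Let $\psi_i=E_i/F_i$ be given by Lemma~\ref{psi} for $d=d_i$, and put
$$f_i(x,t_i)=P_i(x)F_i(t_i)-Q_i(x)E_i(t_i).$$
The Newton polytope of $f_i$ is $\Delta_i$.

The curve $C_i$ has the equation $\varphi_i(x)=\psi_i(t_i)$. It is
nonsingular, since $\varphi_i$ and $\psi_i$ have no common critical
value. The critical values of $\pi_i$ are the preimages under
$\varphi_i$ of the critical values of $\psi_i$. Each of the latter has
$a_i$ preimages in the intervals $I_\xi$ around the roots of $P_iQ_i$,
and therefore no other preimage. Hence the coverings $\pi_i$ are
independent, and $Y$ is a complete intersection by
Lemma~\ref{transversal}.

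Over the complement of the intervals $I_\xi$, the curve $\RR C_i$
consists of $d_i$ sheets. We give the number $k$ to the sheet on which
$c_{k-1}<|t_i|<c_k$, where the points $c_k$ are those of $\psi_i$.

If $\xi$ is a root of $P_i$, then $\varphi_i$ maps $I_\xi$
homeomorphically onto $[-\delta,\delta]$. So the part of $\RR C_i$
over $I_\xi$ is identified with the set of $t_i\in\RR P^1$ where
$|\psi_i|\le\delta$. For each odd $k<d_i$ it has one arc around $c_k$
and one around $-c_k$. Each of the two arcs has one turning point and
joins the sheets $k$ and $k+1$, and they lie on opposite sides of
$\xi$. If $d_i$ is odd, there is one more arc, through $t_i=\infty$,
which continues the sheet $d_i$ across $I_\xi$ without turning. The
description over a root of $Q_i$ is the same with even $k$ in place of
odd $k$. There the sheet $1$, and also the sheet $d_i$ if $d_i$ is
even, continue across $I_\xi$.

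Accordingly, we attach to the groups the following involutions of
$\{1,\ldots,d_i\}$:
$$P_i:\ (1\,2)(3\,4)\cdots,\qquad\qquad Q_i:\ (2\,3)(4\,5)\cdots.$$
Together they contain $d_i-1$ transpositions, and each contains at
least $(d_i-2)/2$.

The sheets of $\RR Y$ are numbered by the tuples $(k_1,\ldots,k_m)$,
and its components are traced by the following rule. {\it Suppose
that, moving along the sheet $(k_1,\ldots,k_m)$, we arrive at the
interval of a root in the group $P_i$ or $Q_i$. If the involution of
this group fixes $k_i$, we pass through. Otherwise we turn back, and
$k_i$ is replaced by its image.}

Between two consecutive roots of the same group, each transposition of
this group gives $D/d_i$ components with two turning points. We call
these components {\it small}. Their number is
\begin{equation}\label{small}
S=\sum_i(a_i-1)(d_i-1)\frac D{d_i}=\sum_i\frac D{d_i}\,g_i.
\end{equation}
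Every other component has a point over an arc separating two
consecutive groups. When such a component reaches a group, it either
turns back at the first root or crosses the whole group. So the
turning points which do not lie on small components are those on the
two outer sides of the groups. Their number is
\begin{equation}\label{outer}
T=2\sum_i(d_i-1)\frac D{d_i}.
\end{equation}

\subsection{Proof of Theorem~\ref{main}(2)}

Assume that $d_1$, $d_2$ and $d_3$ are even. The involutions of $P_1$,
$P_2$ and $P_3$ then have no fixed point. Place the groups in the
cyclic order
$$P_1,\ P_4,\ldots,P_m,\ Q_3,\ P_2,\ Q_1,\ Q_4,\ldots,Q_m,\ P_3,\ Q_2.$$
This order has the following property.
\begin{itemize}
\item[$(*)$] For every $i$, each of the two open arcs between $P_i$
and $Q_i$ contains one of the groups $P_1$, $P_2$, $P_3$.
\end{itemize}
Indeed, the two arcs contain $P_2$ and $P_3$ if $i=1$ or $i\ge4$. They
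contain $P_3$ and $P_1$ if $i=2$, and $P_1$ and $P_2$ if $i=3$.

Let $O$ be a component which is not small. Take a point of $O$ between
two consecutive groups, on a sheet $(k_1,\ldots,k_m)$. Let $G$ and
$G'$ be the first groups, in the two directions from this point, whose
involutions move this tuple. They exist and are distinct, because
$P_1$, $P_2$ and $P_3$ move every tuple. For the same reason none of
these three groups lies strictly between $G$ and $G'$. By $(*)$, the
groups from $G$ to $G'$, both included, have pairwise different
indices.

Let $i$ and $j$ be the indices of $G$ and $G'$. We have $i\ne j$, and
changing $k_i$ or $k_j$ does not affect the passage through the
intermediate groups. Thus $O$ runs between $G$ and $G'$ along the four
sheets obtained by applying the two involutions, and it has exactly
four turning points. By (\ref{small}), (\ref{outer}) and (\ref{H2}),
we get $b_0(\RR Y)=S+T/4=H$. \qed

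\subsection{Proofs of Theorem~\ref{main}(3) and Proposition~\ref{two}}

We now use the cyclic order $P_1,\ldots,P_m,Q_1,\ldots,Q_m$.
Consecutive groups have different indices $i$ and $j$. A transposition
of the first group and a transposition of the second give
$D/(d_id_j)$ components with four turning points, all lying between
these two groups. So there are at least
$$\frac D4\Big(1-\frac2{d_i}\Big)\Big(1-\frac2{d_j}\Big)
\ge\frac D4\Big(1-\frac2{d_i}-\frac2{d_j}\Big)$$
components between them. There are $2m$ pairs of consecutive groups,
and each index occurs in four of these pairs. Therefore
$$b_0(\RR Y)\ge S+\frac m2D-2D\sum_i\frac1{d_i}
=H-\frac32D\sum_i\frac1{d_i},$$
which proves Theorem~\ref{main}(3).

If $m=2$, each group of index $1$ is adjacent to each group of index
$2$. The count above then gives exactly $(d_1-1)(d_2-1)$ components
with four turning points. Neither these nor the small components pass
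over a root, while the sheets with $k_1=1$ pass over the roots of
$Q_1$. Hence
$$b_0(\RR Y)\ge S+(d_1-1)(d_2-1)+1.$$
By Lemma~\ref{local} the right-hand side equals $g+1$, so $Y$ is
maximal. \qed

\section{Primitively triangulated polytopes without maximal
hypersurfaces}\label{hypersurfaces}

\subsection{The polytopes}

Fix $k\ge1$ and put $r=3k$. Take $k$ systems of the form
(\ref{system}) with $m=3$, $a_i=1$ and $d_i=d$, in disjoint sets of
variables. Together they form a system $f_1=\cdots=f_r=0$ in
$(\CC P^1)^{4k}$, whose zero set we denote by $Y$. Let $\Pi_d$ be the
Cayley polytope of the $r$ rectangles, that is, the Newton polytope of
\begin{equation}\label{cayley}
y_1f_1+\cdots+y_rf_r,
\end{equation}
where $y_1,\ldots,y_r$ are homogeneous variables. It has dimension
$4k+r-1=7k-1$, and every polynomial with the Newton polytope $\Pi_d$
has the form (\ref{cayley}).

For $k=1$ the polytope $\Pi_d$ is the product of $[0,1]$ with the join
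of three segments of length $d$. In general it is the join of $k$
copies of this product. Segments have convex primitive triangulations,
and this property is preserved by joins and products
(see \cite[Section~2]{HPPS}). So $\Pi_d$ has a convex primitive
triangulation.

A hypersurface is {\it nondegenerate} if the truncation of its
equation to each face of the Newton polytope, the polytope itself
included, has no singular zero in the complex torus. This holds for
generic coefficients.

\subsection{Cayley trick}

\begin{lemma}\label{betti}
Let $Z\subset X_{\Pi_d}$ be a nondegenerate real hypersurface defined
by (\ref{cayley}). Then $Y$ is a product of $k$ complete intersection
curves of the form (\ref{system}), and
$$b_*(Z)=b_*(Y)+O(d^{r-1}),\qquad
b_*(\RR Z)=b_*(\RR Y)+O(d^{r-1}),$$
with constants depending only on $k$.
\end{lemma}

\begin{proof}
Let $I$ be a nonempty subset of $\{1,\ldots,r\}$. Denote by $X_I$ the
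product of those projective lines whose coordinates occur in the
$f_i$, $i\in I$, and by $Y_I\subset X_I$ the common zero set of these
polynomials. The equation $\sum_{i\in I}y_if_i=0$ defines a
hypersurface $V_I$ in a toric $\CC P^{|I|-1}$-bundle $W_I$ over $X_I$
with homogeneous fiber coordinates $y_i$. Let $W_I^\circ$ and
$V_I^\circ$ be the open subsets where all these coordinates are
nonzero.

For $I=\{1,\ldots,r\}$ the variety $W_I$ is nonsingular and its fan
refines the normal fan of $\Pi_d$. Nondegeneracy then implies that
$V_I$ is nonsingular \cite{Kho}. A nontrivial relation
$\sum y_i\,df_i=0$ at a point of $Y$ would give a singular point of
$V_I$. So the hypersurfaces $f_i=0$ meet transversally, which proves
the first assertion. By Lemmas~\ref{transversal} and~\ref{local},
every $Y_I$ is a product of nonsingular curves, and
$$b_*(\RR Y_I)\le b_*(Y_I)=O(d^{|I|}).$$

The rest of the argument applies equally to the complex points and to
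the real points. Write $b_c$ for the total dimension of the cohomology
with compact supports and $\ZZ_2$ coefficients. If $A$ is closed in
$B$, the long exact sequence shows that each of the numbers $b_c(A)$,
$b_c(B)$ and $b_c(B\setminus A)$ is at most the sum of the other two.

The projection $W_I\setminus V_I\to X_I\setminus Y_I$ is a locally
trivial bundle of affine spaces, so its source and target have the
same $b_c$. The numbers $b_*(W_I)$ and $b_*(X_I)$ do not depend on
$d$. Hence $b_*(V_I)=b_*(Y_I)+O(1)$.

Stratify $V_I$ according to the set $J\subset I$ of nonzero
coordinates $y_j$. The stratum of $J$ is the product of $V_J^\circ$
with the projective lines which occur in $X_I$ but not in $X_J$. By
induction on $|I|$ we obtain
$$b_c(V_I^\circ)=b_*(Y_I)+O(d^{|I|-1}).$$

Finally, the faces of $\Pi_d$ which meet exactly the rectangles
indexed by $I$ correspond to the faces of the Minkowski sum of these
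rectangles. This sum is a box, whose toric variety is $X_I$, and the
union of the corresponding orbits of $X_{\Pi_d}$ is $W_I^\circ$. Thus
$Z$ is stratified by the sets $V_I^\circ$. The open stratum has
$b_c=b_*(Y)+O(d^{r-1})$, and each of the others has $b_c=O(d^{r-1})$.
\end{proof}

\subsection{Proof of Theorem~\ref{hyp}}

For each of the $k$ factors of $Y$, formulae (\ref{genus}) and
(\ref{H}) give
$$g+1=2d^3-3d^2+2,\qquad H=\tfrac32\,d^2(d-1).$$
By the K\"unneth formula, Theorem~\ref{main}(1) and Lemma~\ref{betti},
every nondegenerate $Z$ satisfies
$$b_*(Z)=4^kd^{3k}+O(d^{3k-1}),\qquad
b_*(\RR Z)\le3^kd^{3k}+O(d^{3k-1}).$$

Conversely, take for each factor the curve of Theorem~\ref{main}(3),
which has $\frac32d^3+O(d^2)$ real components. A small generic
perturbation of the coefficients makes (\ref{cayley}) nondegenerate
and does not change the topology of $\RR Y$. By Lemma~\ref{betti} the
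resulting hypersurface satisfies
$b_*(\RR Z)=3^kd^{3k}+O(d^{3k-1})$. \qed

\end{document}
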